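\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the o-minimal Littlewood--Offord theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a_1,\dots,a_n\in\RR^d$ be nonzero and let $\xi_1,\dots,\xi_n$ be independent uniform signs. Fox, Kwan and Spink proved that $\Pr(a_1\xi_1+\dots+a_n\xi_n\in S)\le n^{-1/2+o(1)}$ for every set $S$ that is definable in an o-minimal structure and contains no line segment. We give a short proof, using only Sperner's theorem and three textbook facts from o-minimal geometry. It yields the optimal bound $O(n^{-1/2})$, which they conjectured.
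\end{abstract}

\section{Introduction}

Throughout this paper $X=a_1\xi_1+\dots+a_n\xi_n$, where $a_1,\dots,a_n\in\RR^d$ are nonzero vectors and $\xi_1,\dots,\xi_n$ are independent and uniform on $\{-1,1\}$. Sharpening a result of Littlewood and Offord~\cite{LO43}, Erd\H os~\cite{Erd45} showed that $X$ takes any given value with probability $O(1/\sqrt n)$. His proof is very short: for positive real $a_i$, the sign patterns giving a fixed sum form an antichain, so Sperner's theorem~\cite{Spe28} applies.

Fox, Kwan and Spink~\cite{FKS} asked what happens when the single value is replaced by a set $S\subseteq\RR^d$. No useful bound is possible if $S$ contains a line segment, and sets such as the graph of the sine function must also be excluded. They ruled out the latter using o-minimality. Given a collection of real functions, a set is \emph{definable} if it is described by a first-order formula involving these functions, real constants, and $+,\times,<,=$. The resulting structure is \emph{o-minimal} if every definable subset of $\RR$ is a finite union of points and intervals. The main theorem of \cite{FKS} is as follows.

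\begin{thm}[{\cite[Theorem~1.1]{FKS}}]\label{thm:FKS}
Suppose $S\subseteq\RR^d$ is definable in an o-minimal structure and contains no line segment. For every $\alpha>0$, every $n$ that is large enough in terms of $\alpha$ and $S$, and all nonzero $a_1,\dots,a_n\in\RR^d$, we have $\Pr(X\in S)\le n^{-1/2+\alpha}$.
\end{thm}

The proof in \cite{FKS} has several stages. A decomposition into ``self-irreducible'' sets and a weighted hypergraph K\H ov\'ari--S\'os--Tur\'an theorem bound $\Pr(X\in S)$ in terms of the largest point probability of $X$. The Tao--Vu inverse theorem~\cite{TV09} then moves the problem to a lattice, where a counting theorem of Pila~\cite{Pil09} replaces $S$ by $n^{o(1)}$ semi-algebraic sets. These are treated with Kane's bound~\cite{Kan14} towards the Gotsman--Linial conjecture.

Fox, Kwan and Spink conjectured that the true bound is $O(1/\sqrt n)$ \cite[Conjecture~1.2]{FKS}. Grebennikov and Kwan~\cite{GK} proved this for semi-algebraic sets, again using inverse theorems and lattice point counting, and suggested that their methods could be adapted to definable sets with the tools of \cite{FKS}. The recent proof of the Gotsman--Linial conjecture~\cite{OAI} (see also \cite{Gre}) gives another route to the semi-algebraic case. For general definable sets, however, it only improves the last of the stages above.

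We give a direct proof along the lines of Erd\H os' argument, which needs none of these stages and also settles the conjecture. A \emph{definable family} is a collection of sets $(S_p)_{p\in P}$, indexed by a definable set $P\subseteq\RR^k$, such that $\{(p,x):p\in P,\ x\in S_p\}$ is definable. From now on, we work in a fixed o-minimal structure.

\begin{thm}\label{thm:main}
For every definable family $\mathcal S$ of subsets of $\RR^d$ there is a constant $C_{\mathcal S}$ with the following property. If $S\in\mathcal S$ contains no line segment, then for all $n\ge1$ and all nonzero $a_1,\dots,a_n\in\RR^d$,
\[\Pr(X\in S)\le C_{\mathcal S}/\sqrt n.\]
\end{thm}

Taking $\mathcal S=\{S\}$ gives Theorem~\ref{thm:FKS}. It is noted in \cite{FKS} that the threshold for $n$ depends on $S$ only through $d$ and the ``complexity'' of $S$. This follows too, since the sets of bounded complexity lie in finitely many definable families (turn the real constants in each formula into parameters). The case where $S$ is a point and all $a_i$ are equal shows that the order $1/\sqrt n$ is optimal.

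The next two subsections describe the two ingredients of the proof.

\subsection{Chains and tangent vectors}

Suppose that the directions $a_i/\|a_i\|$ are all close to some unit vector $u$. If we change signs from $-1$ to $1$ one at a time, then $X$ travels roughly in direction $u$. If $u$ is far from being tangent to $S$, we expect such a path to visit $S$ only a bounded number of times, and then Sperner's theorem gives the desired bound. We justify this with a kind of mean value theorem.

\begin{defn}\label{def:tangent}
A vector $w\in\RR^d$ is \emph{tangent} to a set $T\subseteq\RR^d$ at a point $x\in T$ if $\dist(x+hw,T)=o(|h|)$ as $h\to0$.
\end{defn}

This is a first-order condition, and it is preserved when $T$ is enlarged. The velocity of a differentiable curve in $T$ is tangent to $T$. For an embedded $C^1$ submanifold, the tangent vectors at a point form the usual tangent space.

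\begin{prop}\label{prop:mvt}
For every definable family $\mathcal T$ of subsets of $\RR^d$ there is an integer $L$ with the following property. Let $T\in\mathcal T$, $u\in\RR^d$ and $\eps>0$. Suppose there are points $x_1,\dots,x_L\in T$ and distinct real numbers $t_1,\dots,t_L$ such that
\begin{equation}\label{eq:quotients}
\left\|\frac{x_j-x_i}{t_j-t_i}-u\right\|\le\eps\qquad\text{for all }i\ne j.
\end{equation}
Then at some point of $T$ there is a tangent vector $w$ with $\|w-u\|\le3\sqrt d\,\eps$.
\end{prop}

Proposition~\ref{prop:mvt} is an elementary substitute for the decomposition of definable sets into Lipschitz graphs, which follows from work of Kurdyka and Parusi\'nski~\cite{KP06} (see \cite{Val}). That decomposition suggested our approach, but we do not use it. We only need to select one definable curve and control it by monotonicity, a familiar device in tame geometry (see for example \cite{YC04}).

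\subsection{Finding a transversal direction}

By pigeonhole, a constant fraction of the $a_i$ do point in roughly the same direction, and we may condition on the signs of the rest. The trouble is that at some points of $S$, every such popular direction might be nearly tangent to $S$. A linear change of coordinates prevents this.

\begin{lem}\label{lem:isotropic}
Let $a_1,\dots,a_n\in\RR^d$ be nonzero, and suppose that every proper linear subspace contains $a_i$ for fewer than $n/d$ indices $i$. Then there is an invertible matrix $A$ such that the unit vectors $u_i=Aa_i/\|Aa_i\|$ satisfy
\begin{equation}\label{eq:isotropic}
\sum_{i=1}^n\langle v,u_i\rangle^2=\frac nd\qquad\text{for every unit vector }v\in\RR^d.
\end{equation}
\end{lem}

This is a form of the theorem of Barthe~\cite{Bar98} and Forster~\cite{For02} on \emph{radial isotropic position}, and we include the standard proof. That theorem has been used before to find many vectors far from any given hyperplane (see for example \cite{BHKR,KLM}). We have no control over $A$, but this costs nothing, because all linear images of $S$ lie in one definable family.

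\section{Preliminaries on definable families}

In this section we state the three facts about o-minimal structures that we use. Our reference is the textbook of van den Dries~\cite{vdD98}. Maps, and families of maps, are called definable when their graphs are.

\begin{fact}[Smooth decomposition]\label{fact:cells}
For every definable family $(S_p)$ of subsets of $\RR^d$ there are finitely many definable families $(Z_{1,p}),\dots,(Z_{N,p})$ such that for each $p$ we have $S_p=Z_{1,p}\cup\dots\cup Z_{N,p}$, and each nonempty $Z_{j,p}$ is an embedded $C^1$ submanifold of $\RR^d$.
\end{fact}

\begin{fact}[Monotonicity]\label{fact:monotone}
For every definable family of maps $g_p:E_p\to\RR^d$ with $E_p\subseteq\RR$, there is an integer $M$ such that each $E_p$ has a partition into at most $M$ parts of the following kind. Each part is either a point, or an open interval on which every coordinate of $g_p$ is differentiable and (weakly) monotone.
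\end{fact}

\begin{fact}[Definable choice]\label{fact:choice}
For every definable family $(Y_p)$ there is a definable map $g$, with domain $\{p:Y_p\ne\emptyset\}$, such that $g(p)\in Y_p$ for all $p$ in this domain.
\end{fact}

The first two facts are instances of the $C^1$ cell decomposition theorem \cite[Chapter~7, (3.2)]{vdD98}. For Fact~\ref{fact:cells}, decompose $\{(p,x):x\in S_p\}$ into $C^1$ cells and take their fibres over $p$. For Fact~\ref{fact:monotone}, take the fibres of cells on which $(p,t)\mapsto g_p(t)$ is $C^1$, after subdividing according to the signs of the $t$-derivatives. Fact~\ref{fact:choice} is \cite[Chapter~6, (1.2)]{vdD98}.

\section{A mean value theorem for definable sets}

In this section we prove Proposition~\ref{prop:mvt}. We first observe that in a large set of real numbers, some element sees the others at many different scales.

\begin{lem}\label{lem:scales}
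Every finite set $P\subseteq\RR$ with $|P|\ge4^m$ has an element $p$, and elements $q_1,\dots,q_m$ different from $p$, such that $|q_{k+1}-p|\ge2|q_k-p|$ for $1\le k<m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $m\ge1$, let $D>0$ be the diameter of $P$. Some interval of length $D/4$ contains at least $4^{m-1}$ elements of $P$, and by induction we find $p,q_1,\dots,q_{m-1}$ among these. Let $q_m$ be an element of $P$ farthest from $p$. Then $|q_m-p|\ge D/2$, while $|q_k-p|\le D/4$ for $k<m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mvt}]
For $T\in\mathcal T$, $u,x\in\RR^d$ and $\eps>0$, let $E$ be the set of $t\in\RR$ for which there is a vector $g(t)\in\RR^d$ with
\[x+tu+g(t)\in T\qquad\text{and}\qquad\|g(t)\|\le\eps|t|.\]
By Fact~\ref{fact:choice}, we can choose $g(t)$ as a definable function of $t,u,x,\eps$ and the parameter of $T$. The maps $g:E\to\RR^d$ then form a definable family depending only on $\mathcal T$. Let $M$ be given by Fact~\ref{fact:monotone} for this family, and put $L=4^{M+1}$.

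Now suppose that \eqref{eq:quotients} holds. Apply Lemma~\ref{lem:scales} to $\{t_1,\dots,t_L\}$ with $m=M+1$. Say $p=t_i$, and consider the map $g:E\to\RR^d$ for $x=x_i$. By \eqref{eq:quotients}, the $M+1$ distinct numbers $q_k-p$ all lie in $E$. So two of them, say $s$ and $t$ with $|s|\le|t|/2$, lie in a common open interval in $E$ on which the coordinates $g_1,\dots,g_d$ of $g$ are differentiable and monotone.

Let $\phi=\pm g_1\pm\dots\pm g_d$, with signs chosen so that every term is nondecreasing on this interval. There we have $\|g'\|\le\phi'$ and $|\phi|\le\sqrt d\,\|g\|$. By the ordinary mean value theorem, there is $\tau$ between $s$ and $t$ with
\[\|g'(\tau)\|\le\phi'(\tau)=\frac{\phi(t)-\phi(s)}{t-s}\le\sqrt d\,\eps\,\frac{|t|+|s|}{|t|-|s|}\le3\sqrt d\,\eps.\]
The curve $r\mapsto x+ru+g(r)$ lies in $T$, so its velocity $w=u+g'(\tau)$ is the required tangent vector.
\end{proof}

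\section{Vectors in radial isotropic position}

In this section we prove Lemma~\ref{lem:isotropic}, by minimising $\Phi(A)=\prod_{i=1}^n\|Aa_i\|$ over all matrices $A$ with determinant $1$.

\begin{proof}[Proof of Lemma~\ref{lem:isotropic}]
We first check that the minimum exists. Let $k<n/d$ be the largest number of the $a_i$ in a proper linear subspace. The $(n-k)$-th largest of the numbers $|\langle v,a_i\rangle|$ is a positive continuous function of the unit vector $v$. Let $\eta>0$ be a lower bound for this function and for all $\|a_i\|$.

Suppose $\det A=1$. Let $\sigma$ be the largest singular value of $A$, with right singular unit vector $v$. Then $\|Aa_i\|\ge\sigma|\langle v,a_i\rangle|$. Also $\|Aa_i\|\ge\sigma^{1-d}\|a_i\|$, since the singular values have product $1$. Hence
\[\Phi(A)\ge(\eta\sigma)^{n-k}(\eta\sigma^{1-d})^k=\eta^n\sigma^{n-dk}.\]
This tends to infinity with $\sigma$, so by compactness $\Phi$ attains its minimum at some $A$.

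Now let $v$ be any unit vector. Let $B_s$ be the linear map that multiplies $v$ by $e^{s-s/d}$ and multiplies $v^\perp$ by $e^{-s/d}$. As $\det B_s=1$, the function
\[s\mapsto\log\frac{\Phi(B_sA)}{\Phi(A)}=\frac12\sum_{i=1}^n\log\bigl(1+(e^{2s}-1)\langle v,u_i\rangle^2\bigr)-\frac{ns}d\]
is minimised at $s=0$. Its derivative there vanishes, which is exactly \eqref{eq:isotropic}.
\end{proof}

\section{An optimal bound for definable sets}

In this section we prove Theorem~\ref{thm:main}. We use Sperner's theorem in the following form.

\begin{fact}\label{fact:sperner}
Let $m\ge1$. A family of subsets of an $m$-element set with no chain $J_1\subset\dots\subset J_L$ of $L$ distinct sets has at most $L2^m/\sqrt m$ members.
\end{fact}

Indeed, repeatedly removing the minimal members splits such a family into fewer than $L$ antichains. By Sperner's theorem, each has size at most $\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt m$.

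\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $d$.

\medskip\noindent\emph{Step 1: choosing coordinates.}
Suppose first that some proper linear subspace contains $a_i$ for all $i$ in a set $I$ of at least $n/d$ indices. (This cannot happen when $d=1$.) We pass to a hyperplane, as in the proof of \cite[Theorem~1.7]{FKS}. Write $a_i=Bb_i$ for $i\in I$, where $B:\RR^{d-1}\to\RR^d$ is linear and injective, and condition on $z=\sum_{i\notin I}a_i\xi_i$. Then $X\in S$ exactly when $\sum_{i\in I}b_i\xi_i$ lies in $\{y\in\RR^{d-1}:z+By\in S\}$. This set contains no line segment, and as $S,B,z$ vary it ranges over a definable family depending only on $\mathcal S$. By induction, $\Pr(X\in S)\le C'\sqrt{d/n}$ with $C'$ depending only on $\mathcal S$.

Otherwise, Lemma~\ref{lem:isotropic} gives a matrix $A$. Replace each $a_i$ by $Aa_i$, replace $S$ by $AS$, and replace $\mathcal S$ by the definable family of all linear images of its members. So we may assume that the vectors $u_i=a_i/\|a_i\|$ satisfy \eqref{eq:isotropic}.

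\medskip\noindent\emph{Step 2: covering $S$ by a bounded number of pieces.}
Let $\eps=1/(6d)$ and $\delta=3\sqrt d\,\eps=1/(2\sqrt d)$. Fix a finite set $U\subseteq\RR^d$, depending only on $d$, such that every unit vector is within distance $\eps$ of an element of $U$. For $u\in U$ let $I_u=\{i:\|u_i-u\|\le\eps\}$, and call $u$ \emph{popular} if $|I_u|\ge n/(2d|U|)$. We claim that
\begin{equation}\label{eq:popular}
\text{for every unit vector $v$ there is a popular $u$ with }|\langle v,u\rangle|>\delta.
\end{equation}
Indeed, each term in \eqref{eq:isotropic} is at most $1$, so at least $n/(2d)$ indices $i$ have $\langle v,u_i\rangle^2\ge1/(2d)$. Some $I_u$ contains at least a $1/|U|$ fraction of these indices. This $u$ is popular, and $|\langle v,u\rangle|\ge1/\sqrt{2d}-\eps>\delta$.

Write $S=Z_1\cup\dots\cup Z_N$ as in Fact~\ref{fact:cells}. For $1\le j\le N$ and $u\in U$, define
\[T_{j,u}=\{x\in Z_j:\|w-u\|>\delta\text{ for every $w$ tangent to $Z_j$ at $x$}\}.\]
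Since $S$ contains no line segment, each manifold $Z_j$ has dimension less than $d$. So at each $x\in Z_j$ it has a unit normal vector $v$. For $u$ as in \eqref{eq:popular}, every tangent vector $w$ at $x$ satisfies $\|w-u\|\ge|\langle v,u\rangle|>\delta$, so $x\in T_{j,u}$. Thus the sets $T_{j,u}$ with $u$ popular cover $S$.

\medskip\noindent\emph{Step 3: applying Sperner's theorem to each piece.}
Tangency is a first-order condition, so all the sets $T_{j,u}$ belong to one definable family $\mathcal T$ depending only on $\mathcal S$. Let $L$ be given by Proposition~\ref{prop:mvt} for this family.

Fix $j$ and a popular $u$, and condition on the signs $\xi_i$ with $i\notin I_u$. For $J\subseteq I_u$, let $x(J)$ be the value of $X$ when $\{i\in I_u:\xi_i=1\}=J$, and let $t(J)=2\sum_{i\in J}\|a_i\|$. If $J$ is a proper subset of $J'\subseteq I_u$, then $t(J)<t(J')$ and
\[\frac{x(J')-x(J)}{t(J')-t(J)}=\frac{\sum_{i\in J'\setminus J}\|a_i\|\,u_i}{\sum_{i\in J'\setminus J}\|a_i\|}.\]
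This is a weighted average of vectors within distance $\eps$ of $u$, so it is itself within distance $\eps$ of $u$.

Suppose the family $\{J\subseteq I_u:x(J)\in T_{j,u}\}$ contained a chain of $L$ sets. Proposition~\ref{prop:mvt} would then give a vector $w$ with $\|w-u\|\le\delta$ that is tangent to $T_{j,u}$, and hence to $Z_j$, at a point of $T_{j,u}$. This contradicts the definition of $T_{j,u}$. So there is no such chain, and Fact~\ref{fact:sperner} gives $\Pr(X\in T_{j,u})\le L/\sqrt{|I_u|}$. Summing over all $j$ and all popular $u$, we obtain
\[\Pr(X\in S)\le N|U|L\sqrt{2d|U|/n}.\]
As $N$, $|U|$ and $L$ depend only on $\mathcal S$, this completes the proof.
\end{proof}

\section{Concluding remarks}

The same method applies to sets $S$ in convex position, with supporting hyperplanes in place of tangent spaces. Step~1 preserves convex position, and we may assume that $S$ is finite by intersecting it with the support of $X$. Each $x\in S$ then has a unit vector $v_x$ with $\langle v_x,y-x\rangle<0$ for all other $y\in S$. Classify $x$ by a popular $u$ given by \eqref{eq:popular} for $v_x$, and by the sign of $\langle v_x,u\rangle$. Since $\delta>\eps$, every $\langle v_x,a_i\rangle$ with $i\in I_u$ has this same sign, so each class gives an antichain in Step~3. Hence $\Pr(X\in S)\le C_d/\sqrt n$. This bound was first proved by Grebennikov and Kwan~\cite[Theorem~1.6]{GK}, who also found the asymptotically sharp constant.

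Our argument never looks at the additive structure of the $a_i$. In particular, it does not recover the inverse theorem in \cite{FKS}, or the bound proved there for $\Pr(X\in S)$ in terms of $\max_x\Pr(X=x)$. It would be interesting to have similarly short proofs of those results.

\begin{thebibliography}{99}

\bibitem{Bar98} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{BHKR} R.~Bindua, H.~Hatami, H.~Karimi and R.~Robere, \emph{Lower bounds for approximate sign rank}, arXiv:2605.01038 (2026).

\bibitem{vdD98} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{Erd45} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{For02} J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

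\bibitem{FKS} J.~Fox, M.~Kwan and H.~Spink, \emph{Geometric and o-minimal Littlewood--Offord problems}, Ann. Probab. \textbf{51} (2023), 101--126; arXiv:2106.04894.

\bibitem{Gre} A.~Grebennikov, \emph{Optimal bound for the polynomial Littlewood--Offord problem}, arXiv:2610.08708 (2026).

\bibitem{GK} A.~Grebennikov and M.~Kwan, \emph{Geometric Littlewood--Offord problems via lattice point counting}, arXiv:2505.24699 (2025).

\bibitem{Kan14} D.~M. Kane, \emph{The correct exponent for the Gotsman--Linial conjecture}, Comput. Complexity \textbf{23} (2014), 151--175.

\bibitem{KLM} D.~M. Kane, S.~Lovett and S.~Moran, \emph{Generalized comparison trees for point-location problems}, arXiv:1804.08237 (2018).

\bibitem{KP06} K.~Kurdyka and A.~Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. \textbf{43} (2006), 137--177.

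\bibitem{LO43} J.~E. Littlewood and A.~C. Offord, \emph{On the number of real roots of a random algebraic equation. III}, Mat. Sbornik N.S. \textbf{12(54)} (1943), 277--286.

\bibitem{OAI} OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Pil09} J.~Pila, \emph{On the algebraic points of a definable set}, Selecta Math. (N.S.) \textbf{15} (2009), 151--170.

\bibitem{Spe28} E.~Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\bibitem{TV09} T.~Tao and V.~Vu, \emph{Inverse Littlewood--Offord theorems and the condition number of random discrete matrices}, Ann. of Math. (2) \textbf{169} (2009), 595--632.

\bibitem{Val} G.~Valette, \emph{Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures}, arXiv:2110.05759 (2021).

\bibitem{YC04} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

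\end{thebibliography}

\end{document}
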